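\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Diffeomorphisms of Finite Type]{Diffeomorphisms of Finite Type and Automorphisms of Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite covers of $PSU(1,1)$ act on the circle. A theorem of Dalthorp and Pickrell says that they generate their free product amalgamated over the rotations, and that two distinct covers of coprime degrees generate a dense subgroup of $\Diff(S^1)$. We give a short, self-contained proof. The absence of relations comes from a single induction, using only radical extensions and the Riemann--Hurwitz formula. This replaces a formula for the degree of a composition, which we show can fail.
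\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper concerns the circle diffeomorphisms obtained by lifting linear fractional transformations through the coverings $z\to z^n$. The problem is to show that lifts through different coverings satisfy no unexpected relations. We begin with the statement, and then explain how our argument differs from the original one.

\subsection{Diffeomorphisms of Finite Type}

For $n\ge1$ and $w$ in the open unit disk $\Delta$, put
\begin{equation}\label{phi}
\phi_n(w;z)=z\,\frac{(1+\bar wz^{-n})^{1/n}}{(1+wz^n)^{1/n}},\qquad |z|=1,
\end{equation}
with principal roots. Following \cite{DP}, a finite composition of the maps $\phi_n(w)$ is called a diffeomorphism of finite type. We will prove the main result of that paper.

\begin{theorem}[{\cite[Theorem 1]{DP}}]\label{main}
(a) Let $m\ne n$ be coprime. The group generated by all $\phi_m(w)$ and $\phi_n(w)$, $w\in\Delta$, is $C^\infty$ dense in $\Diff(S^1)$.

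(b) Every diffeomorphism of finite type can be written in exactly one way as
$$\lambda\circ\phi_{n_k}(w_k)\circ\cdots\circ\phi_{n_1}(w_1),$$
with $k\ge0$, $\lambda$ a rotation, all $w_j\in\Delta\setminus\{0\}$, and $n_j\ne n_{j+1}$ for $1\le j<k$.
\end{theorem}

The condition $m\ne n$ is tacit in \cite{DP}. It excludes only $m=n=1$, where the group is $PSU(1,1)$.

\subsection{Degrees and Automorphisms}\label{comparison}

The substance of the theorem is (b). The only earlier argument we know is the one in \cite{DP}. It counts branches to conclude that a composition as in (b) is an algebraic function of degree
\begin{equation}\label{degree}
\prod_{j=1}^k n_j\Big/\prod_{j=1}^{k-1}\gcd(n_j,n_{j+1}).
\end{equation}
However, the branches of a nested radical need not all be analytic continuations of one another. The Appendix gives a composition of three factors for which (\ref{degree}) is false.

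We do not compute the degree, or follow any branches. A relation produces a closed chain of rational function fields, which together generate a field of positive genus. Over a maximal subfield this field is a radical extension, so it has an automorphism rotating both ends of a segment of the chain. Repeating this observation shortens the segment to a single rational field. The branch points over that field are then invariant under rotations about two different points of the hyperbolic disk, and this forces the genus to be zero.

\begin{remark}
(a) The nearest relatives of part (b) are the theorems of White \cite{White} and Cohen \cite{Cohen} on groups generated by translations and powers, and their extension by Panazzolo \cite{Panazzolo}. The idea of attaching a tower of fields to a word is found there. Galois actions on graphs of function fields are studied by Krishnamoorthy \cite{Krishnamoorthy}. Our use of an automorphism which fixes one vertex of a path and moves the next was suggested by Tutte's argument for symmetric graphs \cite{Tutte}. No result of these papers is used below.

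(b) For part (a) we claim no new idea. We use the Lie algebra argument of \cite{DP}, which is adapted there from \cite[Proposition 3.5.3]{PS}, arranged so that Euler's method supplies all the product formulas.
\end{remark}

\subsection{Plan of the Paper}

Section \ref{background} collects standard facts. Density is proved in Section \ref{density}. The induction is carried out in Section \ref{chains}, and unique factorization is deduced from it in Section \ref{factorization}. The Appendix is not needed for the proof.

\subsection{Basic Notation}

Diffeomorphisms preserve orientation, and $T\subset\Diff(S^1)$ is the group of rotations. We view $PSU(1,1)$ as the group of linear fractional transformations preserving $\Delta$. All fields contain $\mathbb C$, and all field automorphisms fix $\mathbb C$ pointwise. An automorphism $\alpha$ \emph{rotates} a nonzero element $f$ if $\alpha f=\zeta f$ with $\zeta\in S^1\setminus\{1\}$.

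\section{Background}\label{background}

\subsection{The Covering Groups}\label{covering}

Let $G_n$ be the group of those $g\in\Diff(S^1)$ which satisfy
$$g(z)^n=M(z^n)\quad\text{for some }M\in PSU(1,1).$$
From (\ref{phi}),
\begin{equation}\label{basic}
\phi_n(w;z)^n=\frac{z^n+\bar w}{1+wz^n},\qquad
\phi_n(w)\circ\lambda=\lambda\circ\phi_n(\lambda^nw)\quad(\lambda\in T).
\end{equation}
The transformation $M$ determines $g$ up to an $n$th root of unity. Hence each $g\in G_n$ is uniquely of the form $\lambda\circ\phi_n(w)$. In particular $g$ is real analytic, and $g\in T$ if and only if $M(0)=0$.

\subsection{Function Fields}

By a function field we mean a finite extension $F$ of a field $\mathbb C(x)$, with $x$ transcendental. It is the field of meromorphic functions on a compact connected Riemann surface, and its automorphisms are induced by those of the surface. If $x\in F$ is any nonconstant function, then $d=[F:\mathbb C(x)]$ is finite, and the Riemann--Hurwitz formula reads
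\begin{equation}\label{RH}
2\genus(F)-2=-2d+\sum_{c\in\mathbb P^1}\bigl(d-\#x^{-1}(c)\bigr).
\end{equation}
If $d>1$, finiteness of $d$ implies that $\mathbb C(x)$ lies in a maximal proper subfield of $F$.

\begin{lemma}\label{radical}
Let $E$ be a maximal proper subfield of $F$. If $f\in F\setminus E$ and $f^n\in E$ for some $n\ge1$, then some automorphism of $F$ rotates $f$.
\end{lemma}

\begin{proof}
By maximality $F=E(f)$. This is the splitting field of $t^n-f^n$ over $E$, so it is a nontrivial Galois extension. A nontrivial element of its Galois group sends $f$ to another root.
\end{proof}

\begin{lemma}\label{genus}
Let $x\in F$ be nonconstant, and let $M\in PSU(1,1)$ with $M(0)\ne0$. If all zeros and poles of $x$ and of $M(x)$ are multiple, then $\genus(F)>0$.
\end{lemma}

\begin{proof}
The values $0,\infty,M^{-1}(0),M^{-1}(\infty)$ are distinct, and $x$ takes each of them at no more than $d/2$ points. So the right side of (\ref{RH}) is at least $-2d+4(d/2)=0$.
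\end{proof}

\subsection{Euler's Method}

\begin{lemma}\label{euler}
Let $\gamma_{t,s}\in\Diff(S^1)$ be a smooth family, defined for $0\le t\le1$ and small $s$, with $\gamma_{t,0}=\mathrm{id}$. Put $X_t=\partial_s\gamma_{t,s}|_{s=0}$, and let $f_t$ solve $\partial_tf_t=X_t\circ f_t$, $f_0=\mathrm{id}$. Then, as $N\to\infty$,
$$\gamma_{(N-1)/N,\,1/N}\circ\cdots\circ\gamma_{1/N,\,1/N}\circ\gamma_{0,\,1/N}\to f_1\quad\text{in }C^\infty.$$
\end{lemma}

\begin{proof}
Lift all maps to $\mathbb R$ and fix $r$. By the chain rule, left composition with $\gamma_{t,s}$ acts on $r$-jets $J=(f,f',\dots,f^{(r)})\in\mathbb R^{r+1}$ by a smooth map
$$P_{t,s}(J)=J+sV_t(J)+O(s^2).$$
The jet $J_t$ of $f_t$ at a point $\theta\in[0,2\pi]$ solves $\partial_tJ_t=V_t(J_t)$. Choose a ball containing the unit neighborhood of all these jets. For some constant $C$, the map $P_{t,1/N}$ is $(1+C/N)$-Lipschitz on this ball, and $|P_{t,1/N}(J_t)-J_{t+1/N}|\le C/N^2$. The error $\delta_i$ in the jet after $i$ steps therefore satisfies $\delta_0=0$ and
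$$\delta_{i+1}\le(1+C/N)\delta_i+C/N^2$$
as long as $\delta_i\le1$. For large $N$ this gives $\delta_i\le e^C/N$ for all $i\le N$, uniformly in $\theta$.
\end{proof}

\section{Density: Proof of Theorem \ref{main}(a)}\label{density}

Let $\Gamma$ be the closure of the group in question. Let $\mathfrak g$ be the set of smooth vector fields $X$ such that $\exp(sX)\in\Gamma$ for all real $s$. This set is closed, since flows depend continuously on vector fields. It is stable under scalar multiplication and under push-forward by $\Gamma$.

If $\gamma_s$ is a smooth curve in $\Gamma$ with $\gamma_0=\mathrm{id}$, then its velocity at $s=0$ belongs to $\mathfrak g$: apply Lemma \ref{euler} to $\gamma_{t,s}=\gamma_{cs}$, $c\in\mathbb R$. For $X,Y\in\mathfrak g$, the curve $\exp(sX)\exp(sY)$ shows that $X+Y\in\mathfrak g$. Differentiating $\exp(sX)_*Y$ in the closed subspace $\mathfrak g$ then shows that $[X,Y]\in\mathfrak g$.

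Put $e_j=e^{ij\theta}\partial_\theta$ and $S=\{j\in\mathbb Z:e_j\in\mathfrak g+i\mathfrak g\}$, so that $S=-S$. For $u\in\mathbb C$, the curve $\phi_n(su)$ has velocity $-\frac2n\operatorname{Im}(ue^{in\theta})\partial_\theta$. Hence $n\in S$, and likewise $m\in S$. Since $[e_j,e_l]=i(l-j)e_{j+l}$, the sum of two distinct elements of $S$ lies in $S$. In particular so does the difference of two positive elements. Thus $0\in S$, and Euclid's algorithm gives $1\in S$. Subtracting $1$ repeatedly from $\max(m,n)\ge2$ gives $2\in S$, and adding $1$ repeatedly gives $S=\mathbb Z$. So $\mathfrak g$ contains all real trigonometric vector fields. Being closed, it contains all smooth ones.

Finally let $f\in\Diff(S^1)$ have lift $\Phi:\mathbb R\to\mathbb R$. The lifts $(1-t)\theta+t\Phi(\theta)$ define a smooth path $f_t$ in $\Diff(S^1)$ from the identity to $f$. Put $X_t=(\partial_tf_t)\circ f_t^{-1}$. Lemma \ref{euler}, applied to $\gamma_{t,s}=\exp(sX_t)\in\Gamma$, shows that $f\in\Gamma$. \qed

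\section{Chains of Rational Function Fields}\label{chains}

\begin{definition}
A \emph{chain} of length $k\ge1$ in a function field $F$ consists of positive integers $n_j$ and nonconstant functions $x_j,y_j\in F$, for $1\le j\le k$, such that
\begin{equation}\label{mobius}
y_j=M_j(x_j)\quad\text{for some }M_j\in PSU(1,1)\text{ with }M_j(0)\ne0,
\end{equation}
and, for $j<k$,
\begin{equation}\label{link}
n_j\ne n_{j+1},\qquad y_j^{\,n_{j+1}}=x_{j+1}^{\,n_j}.
\end{equation}
We write $K_j=\mathbb C(x_j)=\mathbb C(y_j)$.
\end{definition}

Any interval of indices in a chain defines a chain. By (\ref{link}), at each point of the Riemann surface $n_{j+1}\ord y_j=n_j\ord x_{j+1}$. Consequently
\begin{equation}\label{multiple}
\begin{aligned}
n_j>n_{j-1}&\ \Longrightarrow\ \text{all zeros and poles of $x_j$ are multiple},\\
n_j>n_{j+1}&\ \Longrightarrow\ \text{all zeros and poles of $y_j$ are multiple}.
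\end{aligned}
\end{equation}

\begin{proposition}\label{descent}
Suppose that $F$ contains a chain of length $k$, and has automorphisms $\alpha$ and $\beta$ rotating $x_1$ and $y_k$, respectively. Then $k=1$ and $\genus(F)=0$.
\end{proposition}

\begin{proof}
We use induction on $k$. Write $\alpha x_1=\zeta x_1$ and $\beta y_k=\xi y_k$.

Let $k=1$. The functions $x_1$, $\alpha x_1$ and $\beta x_1$ have the same finite set $B\subset\mathbb P^1$ of critical values. So $B$ is invariant under $u\to\zeta u$ and $u\to M_1^{-1}(\xi M_1(u))$. These are nontrivial rotations of the hyperbolic disk about the distinct points $0$ and $M_1^{-1}(0)$. They generate an infinite group, because a finite group of isometries of the disk has a fixed point. A linear fractional transformation is determined by its values at three points, so $\#B\le2$. The right side of (\ref{RH}) is now at most $-2d+2(d-1)=-2$, and the genus is zero.

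Let $k\ge2$; we must reach a contradiction. Let $H$ be the group generated by $\alpha$ and $\beta$. The fields $hK_j$, for $h\in H$ and $1\le j\le k$, generate an $H$-stable function field containing the chain. Replacing $F$ by this subfield, we may assume that they generate $F$.

\emph{Step 1: $F$ has positive genus.} Choose $j$ with $n_j$ largest. We apply Lemma \ref{genus}, using (\ref{multiple}). If $1<j<k$, apply it to the pair $x_j,y_j$. If $j=1$, then $y_1$ has only multiple zeros and poles, and hence so does
$$\alpha y_1=M_1\bigl(\zeta M_1^{-1}(y_1)\bigr).$$
The transformation on the right is a nontrivial rotation about $M_1(0)\ne0$, so it moves $0$, and the lemma applies to $y_1,\alpha y_1$. If $j=k$, it applies in the same way to $x_k,\beta x_k$.

\emph{Step 2: some maximal proper subfield contains some, but not all, of the $K_j$.} By Step 1, $F\ne K_1$, so there is a maximal proper subfield $E\supset K_1$. Suppose that each of the maximal proper subfields $hE$, $h\in H$, contains either all or none of the $K_j$. Then $E$ contains all of them. Since $\alpha K_1=K_1$ and $\beta K_k=K_k$, whenever $hE$ contains all of them, so do $\alpha^{\pm1}hE$ and $\beta^{\pm1}hE$. Thus $K_j\subset hE$ for all $h$ and $j$. So $E$ contains every $h^{-1}K_j$, and $E=F$, which is absurd.

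\emph{Step 3: the chain can be shortened.} Let $E'$ be a subfield given by Step 2. For some $j<k$, exactly one of $K_j$ and $K_{j+1}$ lies in $E'$. If it is $K_j$, then $x_{j+1}\notin E'$, while a power of $x_{j+1}$ lies in $E'$ by (\ref{link}). Lemma \ref{radical} gives an automorphism of $F$ rotating $x_{j+1}$. With this automorphism and $\beta$, the chain indexed by $j+1,\dots,k$ satisfies our hypothesis. If it is $K_{j+1}$, we get in the same way an automorphism rotating $y_j$, and we use it with $\alpha$ for the chain indexed by $1,\dots,j$. In either case induction gives $\genus(F)=0$, contrary to Step 1.
\end{proof}

\section{Factorization: Proof of Theorem \ref{main}(b)}\label{factorization}

Call a word $g_k\cdots g_1$ \emph{reduced} if $k\ge1$, $g_j\in G_{n_j}\setminus T$ for each $j$, and $n_j\ne n_{j+1}$ for $j<k$. We first prove part (b) in its group theoretic form.

\begin{theorem}\label{amalgam}
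No reduced word equals the identity. In other words, the groups $G_n$ generate their free product amalgamated over $T$.
\end{theorem}

\begin{proof}
Otherwise take a shortest reduced word with $g_k\cdots g_1=1$. Clearly $k\ge2$. If $n_k=n_1$, then $k\ge3$ and $(g_1g_k)g_{k-1}\cdots g_2=1$. This is a shorter reduced word, once $g_1g_k$ has been absorbed into $g_{k-1}$ in case it is a rotation. Hence $n_k\ne n_1$.

Put $z_0(z)=z$ and $z_j=g_j\circ\cdots\circ g_1$. Since $z_k=z_0$, we can read indices modulo $k$. The $z_j$ belong to the integral domain of complex valued real analytic functions on $S^1$, and we work in its field of fractions. Set
$$x_j=z_{j-1}^{\,n_j},\qquad y_j=z_j^{\,n_j},\qquad K_j=\mathbb C(x_j).$$
Then (\ref{mobius}) and (\ref{link}) hold for every $j$ modulo $k$. By (\ref{link}), the field $F$ generated by the $K_j$ is finite over $K_0$, so it is a function field. Choosing $j$ with $n_j$ largest, and applying (\ref{multiple}) and Lemma \ref{genus} to $x_j,y_j$, we see that $\genus(F)>0$.

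In particular $K_0=K_k$ lies in a maximal proper subfield $E$ of $F$. Not every $K_j$ lies in $E$. Let $a$ and $b$ be the least and the greatest $j\in\{1,\dots,k-1\}$ with $K_j\not\subset E$. Then $x_a,y_b\notin E$. Since $K_{a-1},K_{b+1}\subset E$, both have a power in $E$, by (\ref{link}). Lemma \ref{radical} provides automorphisms rotating $x_a$ and $y_b$. Proposition \ref{descent}, applied to the chain indexed by $a,\dots,b$, gives $\genus(F)=0$. This is a contradiction.
\end{proof}

It remains to pass to the normal form in Theorem \ref{main}(b). For existence, repeatedly merge adjacent factors from the same $G_n$, as in Subsection \ref{covering}, and move rotations to the left by (\ref{basic}).

For uniqueness, suppose that two different normal forms represent the same map. Cancel identical rightmost factors $\phi_n(w)$ for as long as possible. What is left cannot be two rotations. Multiply one remaining expression by the inverse of the other, and absorb the outer rotations into neighboring factors. If the factors meeting in the middle are $\phi_n(w)$ and $\phi_n(w')^{-1}$, with the same $n$, then $w\ne w'$, and they merge to an element of $G_n\setminus T$. In every case we obtain a reduced word equal to the identity, contrary to Theorem \ref{amalgam}. \qed

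\section{Appendix: The Degree of a Composition}

Here we justify the statement about (\ref{degree}) made in Subsection \ref{comparison}. Fix $0<a<1$ and consider
$$\sigma=\phi_2(ia)\circ\phi_4(-a^2)\circ\phi_2(a),$$
for which (\ref{degree}) equals $4$. Let $z_1=\phi_2(a;z)$ and $z_2=\phi_4(-a^2;z_1)$, and put $s=z_1^2$ and $r=-iz_2^2$. By (\ref{basic}),
$$z^2=\frac{s-a}{1-as},\qquad s^2+r^2=a^2(1+s^2r^2),\qquad \sigma^2=i\,\frac{r-a}{1-ar}.$$
The first two equations show that $\mathbb C(z,r)$ contains $s$ and has degree at most $2$ over $\mathbb C(z)$. Expanding both sides verifies the polynomial identity
\begin{multline*}
2(s-a)(1-as)(r-a)(1-ar)-(1+a^2)(s+r-a-asr)^2\\
=(a^2-1)(s^2+r^2-a^2-a^2s^2r^2).
\end{multline*}
The right side vanishes for our functions, so
$$(z\sigma)^2=\frac{i(1+a^2)}2\left(\frac{s+r-a-asr}{(1-as)(1-ar)}\right)^2.$$
Therefore $\sigma\in\mathbb C(z,r)$, and $\sigma$ has degree at most $2$ over $\mathbb C(z)$. The example is modeled on the classical reducibility of $T_4(x)+T_4(y)$, where $T_4$ is the Chebyshev polynomial; see \cite{DLS}.

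\begin{thebibliography}{9}

\bibitem{Cohen} S. D. Cohen, \emph{The group of translations and positive rational powers is free}, Quart. J. Math. Oxford (2) 46 (1995), 21--93.

\bibitem{DP} M. Dalthorp and D. Pickrell, \emph{Homeomorphisms of $S^1$ and factorization}, arXiv:1408.5402.

\bibitem{DLS} H. Davenport, D. J. Lewis and A. Schinzel, \emph{Equations of the form $f(x)=g(y)$}, Quart. J. Math. Oxford (2) 12 (1961), 304--312.

\bibitem{Krishnamoorthy} R. Krishnamoorthy, \emph{Correspondences without a core}, arXiv:1704.00335.

\bibitem{Panazzolo} D. Panazzolo, \emph{$PSL(2,\mathbb C)$, the exponential and some new free groups}, arXiv:1509.00783.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{Tutte} W. T. Tutte, \emph{A family of cubical graphs}, Proc. Cambridge Philos. Soc. 43 (1947), 459--474.

\bibitem{White} S. White, \emph{The group generated by $x\mapsto x+1$ and $x\mapsto x^p$ is free}, J. Algebra 118 (1988), 408--422.

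\end{thebibliography}

\end{document}
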